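\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\zz}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[Non-amenability of product replacement graphs by counting]
{Non-amenability of product replacement graphs\\ by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short counting proofs of Malyshev's theorems that the product
replacement graph $\Gamma_n(G)$ is non-amenable when $G$ is uniformly
non-amenable, and when $G$ is $\zz$-large and $n$ is large. The first
proof shows that the Cheeger constant of $\Gamma_n(G)$ is at least the
infimum of the Cheeger constants of the $n$-generator Cayley graphs
of~$G$. The second works once $n$ exceeds the index of a subgroup which
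maps onto~$\zz$.
\end{abstract}

\maketitle

\section{Introduction}

The generating $n$-tuples of a group $G$ are the vertices of its
\emph{product replacement graph} $\Gamma_n(G)$, in which a step
multiplies one entry by another entry or its inverse. Malyshev and
Pak~\cite{MP} conjectured that this graph is non-amenable whenever $G$
is infinite and finitely generated and $n$ is large.
Malyshev~\cite{Mal,thesis} proved this for uniformly non-amenable groups
and for $\zz$-large groups. Myropolska and Nagnibeda~\cite{MN} proved it
for groups which map onto $\zz$ and for elementary amenable groups.

The conjecture now follows from a much deeper result: $\Aut(F_n)$ has
Kazhdan's property~$(T)$ for $n\geq4$. This was established with computer
assistance in~\cite{KNO,KKN,N1}, and without a computer, for large~$n$,
in~\cite{N2,SS}. Property~$(T)$ fails for $n=2,3$ (see~\cite{GL}), so
that route does not give all of Malyshev's theorem on uniformly
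non-amenable groups.

In this note we prove both of Malyshev's theorems from the definitions,
in the following explicit forms. Throughout, $G$ is finitely generated,
$d(G)$ is its rank, and $h$ denotes the Cheeger constant.

\begin{thm}\label{thm:uniform}
For every $n\geq d(G)$ we have
\[
 h(\Gamma_n(G))\;\geq\;\inf_{S\in\Gamma_n(G)} h(\Cay(G,S)).
\]
In particular, if $G$ is uniformly non-amenable, then all the graphs
$\Gamma_n(G)$ with $n\geq d(G)$ are non-amenable.
\end{thm}

A group is \emph{$\zz$-large} if some subgroup of finite index maps
onto~$\zz$.

\begin{thm}\label{thm:large}
Let $G$ be $\zz$-large, with a subgroup of finite index $m$ which maps
onto~$\zz$. Then $\Gamma_n(G)$ is non-amenable for every
$n\geq\max\{d(G),\,m+1\}$.
\end{thm}

Both proofs treat Nielsen moves as permutations, and count the points
that a permutation moves out of a finite set. This count satisfies a
triangle inequality, which replaces the quasi-isometry estimates
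of~\cite{Mal,MN}.

For Theorem~\ref{thm:uniform} we keep Malyshev's two ideas, which are to
conjugate tuples and to use the amenability of the center. By counting
the edges inside a set instead of those leaving it, we reduce the
treatment of the center to one inequality, and no constant is lost.

For Theorem~\ref{thm:large} the method is different. The proof
in~\cite{Mal}, like the one in~\cite{MN}, passes to a virtually abelian
quotient using the spectral criterion for amenability. It then normalizes
tuples modulo a lattice, and finds a dense subgraph made of product
replacement graphs of free abelian groups, which are in turn handled by
means of trees. We need none of these steps. We take a Schreier generator
whose image in $\zz$ is largest, and multiply an unused entry of the
tuple by its powers.

\smallskip

Section~\ref{sec:def} fixes notation. The two theorems are proved in
Sections~\ref{sec:uniform} and~\ref{sec:large}, and
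Section~\ref{sec:examples} gives examples. We use two standard lemmas,
the triangle inequality and Schreier's lemma, whose proofs are included
in Section~\ref{sec:lemmas}. Section~\ref{sec:final} comments on the
sources of the arguments and on the bounds.

\section{Definitions}\label{sec:def}

Permutations $\sigma_1,\dots,\sigma_r$ of a set $V$ define a graph
$\Gamma$ on $V$, with one edge joining $x$ to $\sigma_i x$ for each pair
$(x,i)$. We write $\partial X$ for the set of edges with exactly one end
in~$X$. The \emph{Cheeger constant} $h(\Gamma)$ is the infimum of
$|\partial X|/|X|$ over nonempty finite sets $X\subseteq V$, and $\Gamma$
is \emph{non-amenable} if $h(\Gamma)>0$. We do not assume that $\Gamma$
is connected.

For a finite set $X\subseteq V$ and any permutation $\sigma$ of $V$, put
\[
 \delta_X(\sigma)=\#\{x\in X \mid \sigma x\notin X\}
 =|\sigma X\setminus X|.
\]
A permutation moves as many points into $X$ as out of it. Hence
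$\delta_X(\sigma^{-1})=\delta_X(\sigma)$, and
\begin{equation}\label{eq:boundary}
 \delta_X(\sigma_1)+\dots+\delta_X(\sigma_r)=\tfrac12|\partial X|.
\end{equation}
In particular, exactly $r|X|-\frac12|\partial X|$ edges have both ends
in~$X$.

The \emph{Cayley graph} $\Cay(G,S)$ of a generating tuple
$S=(s_1,\dots,s_n)$ is defined by the $n$ permutations $g\mapsto gs_i$
of~$G$. The graph $\Gamma_n(G)$ is defined on the set of generating
$n$-tuples by the \emph{Nielsen moves}
\[
 L_{ij}\colon s_j\mapsto s_is_j,\qquad
 R_{ij}\colon s_j\mapsto s_js_i\qquad (i\neq j),
\]
which change only the $j$th entry. As in~\cite{Mal}, the group $G$ is
\emph{uniformly non-amenable} if $\inf_{S\in\Gamma_n(G)}h(\Cay(G,S))>0$
for each $n\geq d(G)$. Other conventions on multiple edges change these
Cheeger constants by factors bounded in terms of~$n$, so they give the
same notions of non-amenability.

\section{Uniformly non-amenable groups}\label{sec:uniform}

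\subsection{Lemma}
The following triangle inequality is used for both theorems.

\begin{lemma}\label{lem:triangle}
For permutations $\sigma,\tau$ of $V$ and a finite set $X\subseteq V$, we
have $\delta_X(\sigma\tau)\leq\delta_X(\sigma)+\delta_X(\tau)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Let $\eta$ be the infimum in the theorem, and let
$X\subseteq\Gamma_n(G)$ be finite. The permutation
$\kappa_i=\prod_{j\neq i}L_{ij}R_{ij}^{-1}$ conjugates a tuple by its own
$i$th entry. Let $p(X)$ be the number of pairs $(S,i)$ such that $S$ and
$\kappa_iS$ both lie in~$X$. Each Nielsen move is used exactly once among
$\kappa_1,\dots,\kappa_n$, so Lemma~\ref{lem:triangle}
and~\eqref{eq:boundary} give
\[
 n|X|-p(X)=\sum_{i=1}^n\delta_X(\kappa_i)\leq\tfrac12|\partial X|.
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
 p(X)\leq (n-\eta/2)\,|X|.
\end{equation}

Both sides are additive over conjugacy classes of tuples. So we may
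assume that $X=\{aSa^{-1}\mid a\in A\}$ for one tuple $S$ and a set
$A\subseteq G$ with $|A|=|X|$. Since $S$ generates $G$, two elements give
the same conjugate of $S$ exactly when they lie in the same coset of the
center $Z(G)$. Thus the elements of $A$ lie in distinct cosets of $Z(G)$.
Also, since $\kappa_i(aSa^{-1})=(as_i)S(as_i)^{-1}$, each of the $p(X)$
pairs gives an equation
\[
 as_i=a'c\qquad\text{with } a,a'\in A,\quad c\in Z(G).
\]
Let $C$ consist of $1$ and these finitely many elements~$c$, and let
$C^k$ be the set of products of $k$ elements of~$C$.

Multiplying the equations by the elements $z\in C^k$ gives $p(X)|C^k|$
distinct edges of $\Cay(G,S)$, joining $az$ to $azs_i=a'cz$. All of them
have both ends in $AC^{k+1}$. By~\eqref{eq:boundary}, a finite set
$Y\subseteq G$ contains both ends of at most $(n-\eta/2)|Y|$ edges. Hence
\begin{equation}\label{eq:count}
 p(X)\,|C^k|\;\leq\;(n-\eta/2)\,|X|\,|C^{k+1}|
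 \qquad\text{for all }k\geq1.
\end{equation}
The elements of $C$ commute, so $|C^k|\leq(k+1)^{|C|}$. The ratios
$|C^{k+1}|/|C^k|\geq1$ therefore come arbitrarily close to~$1$,
and~\eqref{eq:goal} follows. \qed

\section{$\zz$-large groups}\label{sec:large}

\subsection{Lemma}
By a \emph{word} we mean a word in the letters $x_1,\dots,x_n$ and their
inverses. Its value at a tuple $S$ is written $w(S)$. A word
\emph{involves} $x_i$ if it contains $x_i$ or $x_i^{-1}$. We use
Schreier's lemma in the following form.

\begin{lemma}\label{lem:schreier}
Let $H\leq G$ have finite index $m$, and let $S\in\Gamma_n(G)$. There is
a set $T$ of $m$ words of length less than $m$, containing the empty word
and involving at most $m-1$ letters in all, whose values at $S$ represent
the right cosets of~$H$. The group $H$ is generated by those values of
the words
\[
 t\,x_i\,u^{-1}\qquad(t,u\in T,\ \ 1\leq i\leq n)
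\]
which lie in~$H$.
\end{lemma}

We call the words $tx_iu^{-1}$ with value in $H$ the \emph{Schreier
words} of~$S$.

\subsection{Proof of Theorem~\ref{thm:large}}
Let $H\leq G$ have index $m$, and let $\varphi\colon H\to\zz$ be a
surjective homomorphism. Consider the triples $(j,v,w)$, where
$1\leq j\leq n$ and $v,w$ are words of length less than $2m$ which do not
involve~$x_j$. Their number $N$ is finite. For each triple, let
$U(j,v,w)$ be the set of $S\in\Gamma_n(G)$ such that $w(S)$ and $s_jv(S)$
lie in $H$, and
\begin{equation}\label{eq:U}
 \varphi(w(S))\neq0,\qquad |\varphi(s_jv(S))|\leq|\varphi(w(S))|.
\end{equation}

\emph{These $N$ sets cover $\Gamma_n(G)$.}
Given $S$, take $T$ as in Lemma~\ref{lem:schreier}, and choose a Schreier
word $w$ with $|\varphi(w(S))|$ maximal. The maximum is nonzero, because
the values of the Schreier words generate~$H$. Together, $T$ and $w$
involve at most $m<n$ letters, so they omit some letter~$x_j$. Choose
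$u\in T$ with $Hs_j=Hu(S)$. Then $x_ju^{-1}$ is also a Schreier word, so
$S\in U(j,u^{-1},w)$ by maximality.

\emph{Each set $U=U(j,v,w)$ satisfies $|X\cap U|\leq3m|\partial X|$ for
all finite $X\subseteq\Gamma_n(G)$.}
Let $\tau$ be the permutation of $\Gamma_n(G)$ which replaces $s_j$ by
$w(S)s_j$. It is a product of fewer than $2m$ moves $L_{ij}^{\pm1}$, so
$\delta_X(\tau)\leq m|\partial X|$ by Lemma~\ref{lem:triangle}
and~\eqref{eq:boundary}. It does not change $v(S)$ or $w(S)$. Thus along
a $\tau$-orbit which meets $U$, the integer $\varphi(s_jv(S))$ runs
through an arithmetic progression with nonzero difference
$\varphi(w(S))$. Such an orbit is infinite, and by~\eqref{eq:U} it has at
most three points in~$U$. Every infinite orbit which meets $X$ contains a
point that $\tau$ moves out of~$X$. Hence
$|X\cap U|\leq3\delta_X(\tau)\leq3m|\partial X|$.

Summing over the $N$ sets gives $|X|\leq3mN|\partial X|$, so
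$h(\Gamma_n(G))\geq1/(3mN)$. \qed

\section{Examples}\label{sec:examples}

The cases $m=1$ and $m=2$ of Theorem~\ref{thm:large} read as follows.

\begin{cor}
Let $n\geq d(G)$. Then $\Gamma_n(G)$ is non-amenable if $G$ maps onto
$\zz$ and $n\geq2$, or if a subgroup of index two maps onto $\zz$ and
$n\geq3$.
\end{cor}

The first case recovers~\cite[Theorem~1.1]{MN}, and the second covers the
infinite dihedral group~$D_\infty$. Neither bound on $n$ can be lowered,
since $\Gamma_1(\zz)$ is finite and $\Gamma_2(D_\infty)$ is
amenable~\cite{Mal,MN}.

The applications in~\cite[\S5]{Mal} are unchanged. It is explained there,
using~\cite{A+,BG}, that an infinite finitely generated group which is
hyperbolic, linear or elementary amenable is either uniformly
non-amenable or $\zz$-large. One of the two theorems then applies.

\section{Proofs of Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:triangle}}
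The set $\sigma\tau X\setminus X$ is contained in the union of
$\sigma(\tau X\setminus X)$ and $\sigma X\setminus X$. \qed

\subsection{Proof of Lemma~\ref{lem:schreier}}
Join each coset $Hg$ to $Hgs_i$ by an edge labeled~$x_i$. The resulting
graph is connected, so it has a spanning tree, with $m-1$ edges. Let $T$
be the set of words read along the simple paths in this tree which start
at~$H$. This proves the first assertion.

Let $K\leq H$ be generated by the values of the Schreier words. If
$Ht(S)s_i=Hu(S)$ with $t,u\in T$, then $Kt(S)s_i=Ku(S)$. So right
multiplication by each $s_i$ permutes the cosets $Kt(S)$, $t\in T$, and
their union is all of~$G$. The only one of them which meets $H$ is $K$
itself, so $K=H$. \qed

\section{Final remarks}\label{sec:final}

\subsection{}
Thickening $A$ by a large subset of the center is the classical way to
show that a central extension of an amenable group is amenable. It is
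used in~\cite[Lemma~3.2]{Mal}, where the extension is written in cocycle
coordinates and the boundary of the thickened set is estimated in two
parts. Inequality~\eqref{eq:count} is a shorter form of that argument.
For finite groups, a bound of the same kind as Theorem~\ref{thm:uniform}
is due to Gamburd and Pak~\cite{GP}.

\subsection{}
The bound on $|X\cap U|$ in Section~\ref{sec:large} is a finite version
of the argument behind Poincar\'e recurrence: a wandering set has measure
zero for every invariant mean. The maps $\tau$ are edge slides, which
Farb and Hensel~\cite{FH} used to produce infinite orbits in the homology
of finite covers of graphs. What we need here is uniformity in~$S$, and
this comes from choosing a maximal Schreier word.

\subsection{}
When $H$ is normal, the proof in~\cite{Mal} works for $n\geq\log_2m+2$.
Ours does too. Indeed, some set of at most $\log_2m$ entries of $S$
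generates $G/H$, since enlarging a subgroup at least doubles its order.
Choose the spanning tree using only the corresponding labels. Then $T$
and $w$ involve at most $\log_2m+1$ letters, and the rest of the proof is
the same.

\subsection{}
Explicit bounds for both theorems were announced in~\cite[\S7.1]{Mal} as
part of the thesis~\cite{thesis}. We have not compared our constants with
those, and claim no priority for them.

\begin{thebibliography}{KKN}

\bibitem[A+]{A+}
G.~N.~Arzhantseva, J.~Burillo, M.~Lustig, L.~Reeves, H.~Short and
E.~Ventura, Uniform non-amenability,
\emph{Adv. Math.}~\textbf{197} (2005), 499--522.

\bibitem[BG]{BG}
E.~Breuillard and T.~Gelander, Uniform independence in linear groups,
\emph{Invent. Math.}~\textbf{173} (2008), 225--263.

\bibitem[FH]{FH}
B.~Farb and S.~Hensel, Moving homology classes in finite covers of
graphs, \texttt{arXiv:1509.09253}.

\bibitem[GP]{GP}
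A.~Gamburd and I.~Pak, Expansion of product replacement graphs,
\emph{Combinatorica}~\textbf{26} (2006), 411--429.

\bibitem[GL]{GL}
F.~Grunewald and A.~Lubotzky, Linear representations of the automorphism
group of a free group,
\emph{Geom. Funct. Anal.}~\textbf{18} (2009), 1564--1608.

\bibitem[KKN]{KKN}
M.~Kaluba, D.~Kielak and P.~W.~Nowak, On property~$(T)$ for $\Aut(F_n)$
and $SL_n(\zz)$, \emph{Ann. of Math.}~\textbf{193} (2021), 539--562.

\bibitem[KNO]{KNO}
M.~Kaluba, P.~W.~Nowak and N.~Ozawa, $\Aut(F_5)$ has property~$(T)$,
\emph{Math. Ann.}~\textbf{375} (2019), 1169--1191.

\bibitem[M1]{Mal}
A.~Malyshev, Non-amenability of product replacement graphs,
\texttt{arXiv:1305.2408}.

\bibitem[M2]{thesis}
A.~Malyshev, \emph{Combinatorics of finitely generated groups},
Ph.D.~thesis, UCLA, 2014.

\bibitem[MP]{MP}
A.~Malyshev and I.~Pak, Growth in product replacement graphs,
\texttt{arXiv:1304.5320}.

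\bibitem[MN]{MN}
A.~Myropolska and T.~Nagnibeda, On transitivity and (non)amenability of
$\Aut F_n$ actions on group presentations,
\emph{Groups Geom. Dyn.}~\textbf{8} (2014), 837--867;
\texttt{arXiv:1309.0271}.

\bibitem[N1]{N1}
M.~Nitsche, Computer proofs for Property~$(T)$, and SDP duality,
\texttt{arXiv:2009.05134}.

\bibitem[N2]{N2}
M.~Nitsche, work of 2026 on property~$(T)$ for $\Aut(F_n)$ in large rank,
as described in~\cite[\S1]{SS}.

\bibitem[SS]{SS}
R.~Sauer and E.~Schesler, Higher Brin--Thompson groups are Kazhdan, with
an appendix by F.~Fournier-Facio, \texttt{arXiv:2610.09524}.

\end{thebibliography}
\end{document}
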